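\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Phase Groups of Bimodule Quantum Channels at Arbitrary Index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the phase group theorem of Huang, Jiang, Liu and Wu to inclusions $\N\subseteq\M$ of any type and any index, and to maps that are only positive. For every irreducible subfactor and every normal unital positive bimodule map, the eigenvalues of modulus $1$ form a group, which the eigenspaces categorify. We then pass from eigenvalues to the whole peripheral spectrum of a bimodule quantum channel. On $L^2(\M)$ it is a closed group, and the spectrum is invariant under this group. In the completely bounded norm it is a closed group when $\M$ is injective. Injectivity cannot be omitted: every closed symmetric subset of the circle containing $1$ occurs for some irreducible subfactor of type II$_1$.
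\end{abstract}

\maketitle

\section{Introduction}

A quantum channel on a von Neumann algebra $\M$ is a normal unital completely positive map $\Phi$. If it fixes a subalgebra $\N$ of conserved quantities, then it is an $\N$-$\N$-bimodule map. Its periodic behaviour is recorded by
\[
H_\alpha=\{x\in\M:\Phi(x)=\alpha x\},\qquad \Gamma=\{\alpha\in U(1):H_\alpha\neq0\}.
\]
For irreducible maps in finite dimensions, Evans and H{\o}egh-Krohn \cite{EH} showed that $\Gamma$ is a group. Infinite-dimensional versions for ergodic maps with invariant states are in \cite{AH,Gr}.

Huang, Jiang, Liu and Wu \cite{HJLW} call $\Phi$ \emph{relatively irreducible} if every projection $p\in\M$ with $\Phi(p)\leq cp$ for some $c>0$ lies in $\N$. They proved that for such a channel, when $\N$ is a factor of finite index in $\M$, the set $\Gamma$ is a finite cyclic group and the $H_\alpha$ are invertible $\N$-$\N$-bimodules. Their proof is for finite von Neumann algebras and uses the Fourier transform on the Jones tower. The later papers \cite{WZ,HJLW2} apply the theorem in the same setting.

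Our first theorem removes the finite index, the trace and complete positivity. Throughout, $\C=\N'\cap\M$.

\begin{theorem}[See Theorems \ref{thm:group} and \ref{thm:expected}, and Corollary \ref{cor:finite}]\label{thm:A}
Suppose $\N\subseteq\M$ is any inclusion in which $\N$ is a factor, and $\Phi$ is a relatively irreducible normal unital positive bimodule map. If $\N=\mathbb C\mathbf 1$, assume that $\Phi$ is a Schwarz map. Suppose $\Phi|_\C$ has a normal invariant state, which is automatic when $\dim\C<\infty$.
\begin{enumerate}[(i)]
\item The set $\Gamma$ is a group. Under the Choi--Effros product, $H_1$ is a factor $\PP\supseteq\N$. The $H_\alpha$, $\alpha\in\Gamma$, are invertible $\PP$-$\PP$-bimodules with $H_\alpha\boxtimes_\PP H_\beta\cong H_{\alpha\beta}$.
\item If there is a faithful normal conditional expectation of $\M$ onto $\N$, then $\PP=\N$ and the product is that of $\M$.
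\item If the index is finite, then $\Gamma$ is finite cyclic and $H_\alpha=u_\alpha\N=\N u_\alpha$ for unitaries $u_\alpha$.
\end{enumerate}
\end{theorem}

Part (iii) contains Theorems 1.1 and 1.2 of \cite{HJLW}. Bhat, Kar and Talwar \cite{BKT} introduced the graded product on the peripheral eigenspaces of a general channel, and Arveson \cite{Ar} introduced the construction we use to obtain it. We add the observation that the relative commutant controls the center of $\PP$.

At finite index, $\Gamma$ is also the peripheral part of the spectrum $\sigma(\Phi)$. At infinite index there may be peripheral spectrum that carries no eigenvectors, and one would like the Frobenius theorem to cover it too. The answer depends on the norm. Let $y_\Phi$ be the operator induced by $\Phi$ on $L^2(\M)$, and let $\sigma_{cb}(\Phi)$ be the spectrum of $\Phi$ in the Banach algebra of completely bounded maps on $\M$.

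\begin{theorem}[See Theorems \ref{thm:L2} and \ref{thm:injective}]\label{thm:B}
Suppose $\N$ is a factor, $\dim\C<\infty$, and $\Phi$ is a relatively irreducible bimodule quantum channel.
\begin{enumerate}[(i)]
\item If $\N$ is $\sigma$-finite and is the range of a faithful normal conditional expectation, then $\sigma(y_\Phi)\cap U(1)$ is a closed group, and $\sigma(y_\Phi)$ is invariant under rotation by this group.
\item If $\M$ is injective, then $\sigma_{cb}(\Phi)\cap U(1)$ is a closed group. When $\N$ is an infinite factor, this is $\sigma(\Phi)\cap U(1)$.
\end{enumerate}
\end{theorem}

For an irreducible subfactor, that is when $\C=\mathbb C\mathbf 1$, we prove Theorem \ref{thm:A}(i) and Theorem \ref{thm:B} without assuming relative irreducibility.

It is natural to expect that Theorem \ref{thm:B}(ii) holds for every $\M$. This is false. The peripheral spectrum of a channel is always closed, invariant under complex conjugation, and contains $1$, and nothing more can be said in general.

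\begin{theorem}[See Theorem \ref{thm:counter}]\label{thm:C}
Suppose $S\subseteq U(1)$ is closed, invariant under complex conjugation, and contains $1$. Then there are an irreducible subfactor $\N\subseteq\M$ of type II$_1$, with $\N$ hyperfinite, and a relatively irreducible bimodule quantum channel $\Phi$ such that
\[
\sigma(\Phi)\cap U(1)=\sigma_{cb}(\Phi)\cap U(1)=S.
\]
\end{theorem}

The closest precedents we know for these two theorems are commutative. Schaefer proved that an irreducible Markov operator on the continuous functions on a compact space has a group as its peripheral spectrum. Gl\"uck \cite{Gl}, who also discusses Schaefer's theorem, showed that this fails on $\ell^1$. Bimodule channels of infinite-index discrete subfactors were studied through hypergroups in \cite{BDG}; we assume no discreteness. One case is left open here: when $\M$ is injective and $\N$ is of type II$_1$, we do not know whether $\sigma_{cb}$ can be replaced by $\sigma$ in Theorem \ref{thm:B}(ii).

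In \S\ref{sec:prelim} we study the action of $\Phi$ on the relative commutant. We prove Theorem \ref{thm:A} in \S\ref{sec:eigen} and Theorem \ref{thm:B} in \S\ref{sec:spectrum}. In \S\ref{sec:examples} we prove Theorem \ref{thm:C} and show that the other hypotheses cannot be dropped.

\section{Bimodule Maps and the Relative Commutant}\label{sec:prelim}

All inclusions are unital. A unital map $\Phi$ is a Schwarz map if $\Phi(x^*x)\geq\Phi(x)^*\Phi(x)$ for all $x$. By a \emph{bimodule Markov map} we mean a normal unital positive $\N$-$\N$-bimodule map on $\M$, assumed to be a Schwarz map when $\N=\mathbb C\mathbf 1$. Such a map preserves $\C$.

Suppose $\N$ is a factor. If $\N\neq\mathbb C\mathbf 1$, it contains a unital copy of $M_n(\mathbb C)$ for some $n\geq2$. Then
\begin{equation}\label{eq:split}
\M=M_n(\mathbb C)\otimes\M_0,\qquad \Phi=\id\otimes\Phi_0,
\end{equation}
where $\Phi_0$ is $2$-positive and hence a Schwarz map. If $\N=\mathbb C\mathbf 1$, we use \eqref{eq:split} with $n=1$.

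\subsection{Invariant states and expectations}

\begin{definition}
A bimodule Markov map $\Phi$ is \emph{ergodic on $\C$} if its fixed points in $\C$ are the scalars and there is a faithful normal state $\omega$ on $\C$ with $\omega\Phi=\omega$.
\end{definition}

This forces $\N$ to be a factor, and it holds for every $\Phi$ when $\C=\mathbb C\mathbf 1$. If $\Phi$ is ergodic on $\C$ and $\dim\C<\infty$, the mean ergodic theorem gives
\begin{equation}\label{eq:mean}
\frac1L\sum_{k=0}^{L-1}\Phi^k|_\C\longrightarrow\omega(\cdot)\mathbf 1\quad\text{in norm}.
\end{equation}
In that case $\omega$ is the only invariant state on $\C$.

\begin{lemma}\label{lem:ergodic}
Suppose $\N$ is a factor, $\Phi$ is a relatively irreducible bimodule Markov map, and $\omega$ is a normal state on $\C$ with $\omega\Phi=\omega$. Then $\Phi$ is ergodic on $\C$.
\end{lemma}

\begin{proof}
Let $\mathbf 1-p$ be the support of $\omega$. Since $\omega(\Phi(p))=0$, we have $\Phi(p)\leq p$. Hence $p\in\N\cap\C=\mathbb C\mathbf 1$, so $p=0$ and $\omega$ is faithful.

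Let $c=c^*\in\C$ be fixed. Kadison's inequality gives $\Phi(c^2)\geq c^2$, and applying $\omega$ gives equality. Thus the self-adjoint fixed points in $\C$ form a weakly closed Jordan algebra, which contains the spectral projections of its elements. These projections lie in $\N\cap\C$, so $c$ is a scalar.
\end{proof}

We use the following theorem of Combes and Delaroche \cite[Th\'eor\`eme 5.3]{CD}. If $\N$ is a factor and there is a faithful normal conditional expectation $\M\to\N$, then restriction to $\C$ is a bijection from the set of all such expectations onto the set of faithful normal states of $\C$.

\begin{lemma}\label{lem:F}
Suppose $\Phi$ is ergodic on $\C$ and $E:\M\to\N$ is a faithful normal conditional expectation. Let $F$ be the faithful normal expectation with $F|_\C=\omega$. Then $F\Phi=F$. If $\dim\C<\infty$, there is $K>1$ such that $E\leq KF$ and $F\leq KE$ on $\M^+$.
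\end{lemma}

\begin{proof}
The faithful normal expectation $(F+F\Phi)/2$ restricts to $\omega$, so it equals $F$. If $\dim\C<\infty$, then $(K\omega-E|_\C)/(K-1)$ is a faithful state for large $K$. Let $E'$ be the corresponding expectation. Injectivity of the restriction map gives $KF=E+(K-1)E'$. The other inequality follows by symmetry.
\end{proof}

\subsection{Approximate multiplicative domains}

The next lemma is a quantitative form of the usual multiplicative domain argument.

\begin{lemma}\label{lem:defect}
Suppose $\A$ is a unital C$^*$-algebra represented on a Hilbert space, $\xi$ is a unit vector, and $\Psi:\A\to\A$ is unital and completely positive. Let $x\in\A$, $\alpha\in U(1)$ and $\Delta\geq0$ satisfy
\[
\Delta^2\geq\langle\Psi(x^*x)\xi,\xi\rangle-\|x\xi\|^2+2\|x\xi\|\,\|(\Psi(x)-\alpha x)\xi\|.
\]
Then for all $z_1,\dots,z_m,c\in\A$,
\begin{gather}
\sum_j\|\Psi(z_jx)\xi-\alpha\Psi(z_j)x\xi\|^2\leq\Delta^2\Big\|\sum_jz_j^*z_j\Big\|,\label{eq:a}\\
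|\langle\Psi(x^*cx)\xi,\xi\rangle-\langle\Psi(c)x\xi,x\xi\rangle|\leq\|c\|\,\Delta\,(\Delta+2\|x\xi\|).\label{eq:b}
\end{gather}
\end{lemma}

\begin{proof}
Let $V^*\pi(\cdot)V$ be a Stinespring dilation of $\Psi$ in the given representation, and put $\zeta=\pi(x)V\xi-\alpha Vx\xi$. Then
\[
\|\zeta\|^2=\langle\Psi(x^*x)\xi,\xi\rangle-2\operatorname{Re}\langle\Psi(x)\xi,\alpha x\xi\rangle+\|x\xi\|^2\leq\Delta^2.
\]
The vectors in \eqref{eq:a} are $V^*\pi(z_j)\zeta$. The two terms in \eqref{eq:b} are the values of the quadratic form of $\pi(c)$ at $\alpha Vx\xi+\zeta$ and at $\alpha Vx\xi$. Both estimates follow.
\end{proof}

\section{Phase Groups of Eigenvalues}\label{sec:eigen}

\subsection{The product of eigenvectors}

We adapt the asymptotic lift of \cite{Ar}. The product is that of Choi and Effros \cite{CE}, in Hamana's version for Schwarz maps \cite{Ha}. For channels it is the product of \cite{BKT}.

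\begin{lemma}\label{lem:lift}
Suppose $\N$ is a factor and $\Phi$ is a bimodule Markov map. Then there are a von Neumann algebra $\A\supseteq\N$ and an automorphism $\theta$ of $\A$ such that, for each $\alpha\in U(1)$, the space $H_\alpha$ is identified with $\{x\in\A:\theta(x)=\alpha x\}$. The identifications respect adjoints and both actions of $\N$.
\end{lemma}

\begin{proof}
On $\ell^\infty(\mathbb Z,\M)$ define $(Tx)_k=\Phi(x_{k+1})$ and $(\theta x)_k=x_{k-1}$. Let $\A$ be the fixed point space of $T$, and let $\E$ be a point-weak$^*$ cluster point of the Ces\`aro means of $T$. Since $T$ is normal, $\E$ is a projection onto $\A$. It is $\N$-bimodular and commutes with $\theta$. For $x,y\in\A$ put $x\circ y=\E(xy)$.

Suppose first that $\Phi$ is a Schwarz map. Then so is $\E$, because the Schwarz property is preserved by composition, convex combinations and point-weak$^*$ limits. The sesquilinear map
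\[
(a,b)\longmapsto\E\big(\E(a^*b)-\E(a)^*\E(b)\big)
\]
is positive and vanishes at $(x,x)$ for $x\in\A$. The Cauchy--Schwarz inequality gives $\E(ax)=\E(\E(a)x)$ and $\E(xa)=\E(x\E(a))$, so $\circ$ is associative. Also $\|x\|^2\leq\|\E(x^*x)\|\leq\|x\|^2$. Thus $\A$ is a C$^*$-algebra. It is weak$^*$ closed, so it is a von Neumann algebra by Sakai's theorem.

In general, apply this to $\Phi_0$ in \eqref{eq:split} to get a von Neumann algebra $\A_0$. Then $(\A,\circ)=M_n(\mathbb C)\otimes\A_0$.

The map $\theta$ preserves $\circ$, and $\N$ embeds as the constant sequences. Finally, $x\mapsto(\alpha^{-k}x)_k$ maps $H_\alpha$ onto the $\alpha$-eigenspace of $\theta$ in $\A$.
\end{proof}

In the next theorem products are taken in $\A$. We write $\PP=H_1$ for the fixed point algebra of $\theta$, which for a channel is its Poisson boundary \cite{Iz}. Invertible bimodules are Morita equivalence bimodules in the sense of \cite{Ri}, and $\boxtimes_\PP$ denotes their self-dual tensor product.

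\begin{theorem}\label{thm:group}
Suppose $\Phi$ is a bimodule Markov map whose fixed points in $\C$ are the scalars.
\begin{enumerate}[(i)]
\item The algebra $\PP$ is a factor, $\N'\cap\PP=\mathbb C\mathbf 1$, and $\Gamma$ is a group.
\item For $\alpha,\beta\in\Gamma$, the bimodule $H_\alpha$ is invertible, and multiplication gives a unitary isomorphism $H_\alpha\boxtimes_\PP H_\beta\to H_{\alpha\beta}$.
\item Each $H_\alpha$, $\alpha\in\Gamma$, contains an isometry or a co-isometry. It contains a unitary $u_\alpha$ if $\alpha$ is a root of unity, or if $\PP$ is $\sigma$-finite and not of type II$_1$. In that case $H_\alpha=u_\alpha\PP=\PP u_\alpha$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) The center of $\N$ is fixed and lies in $\C$, so $\N$ is a factor and Lemma \ref{lem:lift} applies. By that lemma, $\N'\cap\PP=H_1\cap\C=\mathbb C\mathbf 1$. Hence $\PP$ is a factor.

We have $H_\alpha^*=H_{\overline\alpha}$ and $H_\alpha H_\beta\subseteq H_{\alpha\beta}$. If $x\in H_\alpha$ and $y\in H_\beta$ are nonzero, then $x^*x\,\PP\,yy^*\neq0$ because $\PP$ is a factor. Thus
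\begin{equation}\label{eq:prime}
0\neq x\PP y\subseteq H_{\alpha\beta},
\end{equation}
and $\Gamma$ is a group.

(ii) The spans of $H_\alpha^*H_\alpha$ and $H_\alpha H_\alpha^*$ are nonzero ideals of $\PP$, so they are weak$^*$ dense. Hence the weak$^*$ closed space $H_\alpha$ is an equivalence bimodule for the inner products $x^*y$ and $xy^*$. The map $x\otimes y\mapsto xy$ preserves inner products. Its range contains $H_\alpha H_\alpha^*H_{\alpha\beta}$, whose span is weak$^*$ dense in $H_{\alpha\beta}$.

(iii) The polar part of an element of $H_\alpha$ lies in $H_\alpha$. Let $v$ be the sum of a maximal family of nonzero partial isometries in $H_\alpha$ with orthogonal initial projections and orthogonal final projections. Then $eH_\alpha f=0$, where $e=\mathbf 1-vv^*$ and $f=\mathbf 1-v^*v$. If $f\neq0$, then $H_\alpha f\neq0$ by (ii), and \eqref{eq:prime} forces $e=0$. So $v$ is an isometry or a co-isometry.

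Passing to $\overline\alpha$ if necessary, assume that $v$ is an isometry, and let $q=vv^*\in\PP$. If $\alpha^m=1$, then $v^m$ is an isometry in $\PP$ with range under $q$, so $q\sim\mathbf 1$ in $\PP$. For any $\alpha$ we have $q\PP q=v\PP v^*\cong\PP$. This gives $q\sim\mathbf 1$ when $\PP$ is a matrix algebra or a $\sigma$-finite infinite factor. In these cases choose $w\in\PP$ with $w^*w=q$ and $ww^*=\mathbf 1$, and put $u_\alpha=wv$. The last assertion follows from $u_\alpha^*H_\alpha\subseteq\PP$ and $H_\alpha u_\alpha^*\subseteq\PP$.
\end{proof}

\begin{remark}
Since multiplication is associative, $\alpha\mapsto H_\alpha$ defines a unitary tensor functor on the category of finite-dimensional $\Gamma$-graded Hilbert spaces, with trivial $3$-cocycle. It is fully faithful when $\C=\mathbb C\mathbf 1$. Indeed, if $H_\alpha\cong H_\beta$, then $H_{\alpha\overline\beta}\cong\PP$ contains a nonzero element commuting with $\N$. This element is a scalar, so $\alpha=\beta$.
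\end{remark}

\subsection{Inclusions with expectation}

\begin{theorem}\label{thm:expected}
Suppose $\Phi$ is ergodic on $\C$ and there is a faithful normal conditional expectation $\M\to\N$. Then the product of eigenvectors in $\A$ is their product in $\M$. Moreover, $\PP=\N$ if and only if $\Phi$ is relatively irreducible.
\end{theorem}

\begin{proof}
Take $F$ from Lemma \ref{lem:F} and $\Phi_0$ from \eqref{eq:split}. Let $\Phi_0(y)=\beta y$ with $|\beta|=1$. The positive element $\Phi_0(y^*y)-y^*y$ is annihilated by $F$, so it is zero. By the Cauchy--Schwarz inequality, $\Phi_0(xy)=\Phi_0(x)\Phi_0(y)$ for all $x\in\M_0$. Hence $H_\alpha H_\beta\subseteq H_{\alpha\beta}$ for the product of $\M$, and the two products agree.

In particular, $\PP$ is a von Neumann subalgebra of $\M$. For a projection $p$, the inequality $\Phi(p)\leq cp$ implies $\Phi(p)\leq p$, and applying $F$ gives $\Phi(p)=p$. So relative irreducibility says exactly that every projection of $\PP$ lies in $\N$.
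\end{proof}

\begin{corollary}\label{cor:finite}
Suppose $\N$ is a factor and $E:\M\to\N$ is a normal conditional expectation with $E(x)\geq\lambda x$ on $\M^+$ for some $\lambda>0$. Suppose $\Phi$ is a relatively irreducible bimodule Markov map. Then $\Gamma$ is finite cyclic, and $H_\alpha=u_\alpha\N=\N u_\alpha$ for unitaries $u_\alpha\in\M$.
\end{corollary}

\begin{proof}
The state $E|_\C$ is at least $\lambda$ on each nonzero projection, so $\dim\C<\infty$. Thus $\Phi|_\C$ has an invariant state, and all the preceding results apply. By Lemma \ref{lem:F}, $F(x)\geq\lambda K^{-1}x$ on $\M^+$, and $F(H_\beta)=0$ for $\beta\neq1$.

Let $\alpha\in\Gamma$ have order at least $m$, possibly infinite. Choose an isometry $v$ in $H_\alpha$ or $H_{\overline\alpha}$, and multiply it by a phase so that $1$ lies in its spectrum. For $s=\sum_{j=0}^{m-1}v^j$ we have $\|s\|=m$ and $F(s^*s)=m\mathbf 1$. Hence $m\geq\lambda K^{-1}m^2$. The orders of the elements of $\Gamma$ are therefore bounded, so $\Gamma$ is finite cyclic. Theorem \ref{thm:group}(iii) gives the unitaries.
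\end{proof}

Together with Lemma \ref{lem:ergodic}, this proves Theorem \ref{thm:A}.

\begin{remark}
Every subgroup $\Gamma$ of $U(1)$ occurs. Take an outer action of the discrete group $\Gamma$ on a factor $\N$, and let $\Phi$ be the dual automorphism of $\N\rtimes\Gamma$ given by the character $\Gamma\subseteq U(1)$.

The type II$_1$ exception in Theorem \ref{thm:group}(iii) also occurs. Let $\M$ be the Powers factor of type III$_\lambda$ with its product state $\varphi$, let $\N$ be the centralizer of $\varphi$, and let $\Phi=\sigma_t^\varphi$, where $\lambda^{it}$ is not a root of unity. For $\alpha=\lambda^{ikt}$ with $k\neq0$, the ratio $\varphi(xx^*)/\varphi(x^*x)$ on $H_\alpha\setminus\{0\}$ is a constant different from $1$. So $H_\alpha$ contains no unitary.
\end{remark}

\section{Phase Groups of Spectra}\label{sec:spectrum}

In this section $\dim\C<\infty$, and $\Phi$ is a bimodule quantum channel that is ergodic on $\C$. By Lemma \ref{lem:ergodic}, this covers Theorem \ref{thm:B}. We use two standard facts: boundary points of the spectrum of an operator are approximate eigenvalues, and a nonempty closed subsemigroup of $U(1)$ is a group.

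\subsection{The spectrum on $L^2(\M)$}

Suppose $\N$ is $\sigma$-finite and is the range of a faithful normal conditional expectation. Take $F$ from Lemma \ref{lem:F} and a faithful normal state $\varphi_0$ on $\N$. Put $\varphi=\varphi_0F$, and let $\Omega$ be the cyclic vector of $L^2(\M)=L^2(\M,\varphi)$. Since $\varphi\Phi=\varphi$, the formula
\[
y_\Phi\,x\Omega=\Phi(x)\Omega
\]
defines a contraction. If $\M$ has a faithful normal tracial state $\tau$ and $\varphi_0=\tau|_\N$, then $\varphi$ and $\tau$ give equivalent norms by Lemma \ref{lem:F}. So $y_\Phi$ is the operator used in \cite{HJLW}.

We need Marrakchi's weak relative Dixmier theorem \cite{Ma}: if $\N$ is the range of a conditional expectation preserving a faithful normal state, then for every $s\in\M$ the weak$^*$ closed convex hull of $\{u^*su:u\in\mathcal U(\N)\}$ meets $\C$.

\begin{lemma}\label{lem:ap}
Suppose $\alpha\in\sigma(y_\Phi)\cap U(1)$ and $\lambda$ is an approximate eigenvalue of $y_\Phi$. Then $\alpha\lambda$ is an approximate eigenvalue of $y_\Phi$.
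\end{lemma}

\begin{proof}
Choose $x_i\in\M$ with $\|x_i\Omega\|=1$ and $\varepsilon_i=\|(\Phi(x_i)-\alpha x_i)\Omega\|\to0$. Since $\varphi\Phi=\varphi$, Lemma \ref{lem:defect} applies with $\xi=\Omega$ and $\Delta_i=\sqrt{2\varepsilon_i}$. Let $\rho_i=\varphi(x_i^*\,\cdot\,x_i)$. By \eqref{eq:b}, $\rho_i(c)-\rho_i(\Phi(c))\to0$ for $c\in\C$. As $\omega$ is the only invariant state on $\C$, we get
\begin{equation}\label{eq:rho}
\rho_i|_\C\longrightarrow\omega.
\end{equation}

Fix $\eta>0$. Choose $z\in\M$ such that $w=\Phi(z)-\lambda z$ satisfies $\|w\Omega\|<\eta\|z\Omega\|$, and put $s=\eta^2z^*z-w^*w$. Since $\varphi_0(F(s))>0$, there are $\kappa>0$ and a nonzero projection $e\in\N$ with $eF(s)e\geq\kappa e$. As $\N$ is a factor, there are partial isometries $a_j\in\N$ with $a_ja_j^*\leq e$ and $\sum_ja_j^*a_j=\mathbf 1$. The element $s'=\sum_ja_j^*sa_j$ then satisfies $F(s')\geq\kappa\mathbf 1$.

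By Marrakchi's theorem, some $c\in\C$ lies in the weak$^*$ closed convex hull of the elements $u^*s'u$, $u\in\mathcal U(\N)$. Then $\omega(c)\mathbf 1=F(c)\geq\kappa\mathbf 1$. By \eqref{eq:rho}, $\rho_i(c)>\kappa/2$ for large $i$. Since $\rho_i$ is normal, there is $u_i\in\mathcal U(\N)$ with $\rho_i(u_i^*s'u_i)>\kappa/2$. In terms of the vectors
\[
Z_i=(za_ju_ix_i\Omega)_j,\qquad W_i=(wa_ju_ix_i\Omega)_j
\]
of $\ell^2\otimes L^2(\M)$, this says that
\begin{equation}\label{eq:ZW}
\eta^2\|Z_i\|^2-\|W_i\|^2>\kappa/2.
\end{equation}

Apply \eqref{eq:a} with $z_j=za_ju_i$. Here $\Phi(z_j)=(\lambda z+w)a_ju_i$, and the partial sums of $\sum_jz_j^*z_j$ are at most $\|z\|^2$. Therefore
\[
\|(1\otimes y_\Phi-\alpha\lambda)Z_i\|\leq\|W_i\|+\|z\|\Delta_i.
\]
By \eqref{eq:ZW}, $Z_i\neq0$, and the right side is at most $2\eta\|Z_i\|$ for large $i$. As $\eta$ is arbitrary, $y_\Phi-\alpha\lambda$ is not bounded below.
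\end{proof}

\begin{theorem}\label{thm:L2}
Under the assumptions of this subsection, $\sigma(y_\Phi)\cap U(1)$ is a closed group, and $\alpha\,\sigma(y_\Phi)=\sigma(y_\Phi)$ for every $\alpha$ in this group.
\end{theorem}

\begin{proof}
The first assertion follows from Lemma \ref{lem:ap}. For the second, let $J$ be the modular conjugation of $\varphi$. By \cite{AC}, there is a $\varphi$-preserving quantum channel $\Phi^\dagger$ on $\M$ with $y_{\Phi^\dagger}=Jy_\Phi^*J$. We check that Lemma \ref{lem:ap} applies to it.

The modular group of $\varphi$ preserves $\N$, and hence $\C$. Thus $J$ preserves $\overline{\N\Omega}$ and the finite-dimensional space $\C\Omega$. Since $\Phi$ is a right $\N$-module map, $y_\Phi x\xi=\Phi(x)\xi$ for $x\in\M$ and $\xi\in\overline{\N\Omega}$. Taking $\xi=Ja\Omega$ with $a\in\N$ shows that $y_\Phi$ commutes with $J\N J$. So $y_{\Phi^\dagger}$ commutes with $\N$. Hence $\Phi^\dagger$ is a left $\N$-module map and, by taking adjoints, a bimodule map.

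Suppose $\Phi^\dagger$ fixes $c\in\C$. Then $Jc\Omega$ is fixed by $y_\Phi^*$, and hence by the contraction $y_\Phi$. Since $Jc\Omega\in\C\Omega$, ergodicity on $\C$ shows that $c$ is a scalar. So $\Phi^\dagger$ is ergodic on $\C$, with the same $\omega=\varphi|_\C$ and therefore the same $F$.

Now $\sigma(y_{\Phi^\dagger})=\sigma(y_\Phi)$, and each point of this set is an approximate eigenvalue of $y_\Phi$ or of $y_{\Phi^\dagger}$. Lemma \ref{lem:ap} gives $\alpha\,\sigma(y_\Phi)\subseteq\sigma(y_\Phi)$. The same inclusion for $\overline\alpha$ gives equality.
\end{proof}

\begin{remark}
This group can be larger than the closure of $\Gamma$. Let $G=\bigoplus_{j\geq2}\mathbb Z/2\mathbb Z$ act outerly on a II$_1$ factor $\N$, and define $\Phi$ on $\N\rtimes G$ by $\Phi(au_g)=\prod_j(j^{-1}-1)^{g_j}\,au_g$. Then $\Gamma=\{1\}$, while $\sigma(y_\Phi)\cap U(1)=\{1,-1\}$.
\end{remark}

\subsection{The spectrum on an injective algebra}

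No conditional expectation is needed in this subsection. Put
\[
\delta_0=\min\{\omega(c):c\in\C^+,\ \|c\|=1\}>0.
\]
Note that $\delta_0=1$ for an irreducible subfactor.

\begin{theorem}\label{thm:injective}
Suppose $\M$ is injective. Then for every $\alpha\in\sigma_{cb}(\Phi)\cap U(1)$ and every polynomial $f$,
\begin{equation}\label{eq:gauge}
\|f(\alpha\Phi)\|_{cb}\leq\delta_0^{-1/2}\|f(\Phi)\|_{cb}.
\end{equation}
The set $\sigma_{cb}(\Phi)\cap U(1)$ is a closed group. If $\N$ is an infinite factor, then $\sigma_{cb}(\Phi)=\sigma(\Phi)$.
\end{theorem}

\begin{proof}
If $\N$ is infinite, it contains isometries $s_1,s_2,\dots$ with orthogonal ranges. The embeddings $[x_{jk}]\mapsto\sum s_jx_{jk}s_k^*$ of $M_n(\M)$ in $\M$ show that the norm of a bounded bimodule map equals its completely bounded norm. The inverse of a bimodule map is a bimodule map, so the last assertion follows.

For a contraction $a$ in a unital Banach algebra and $\beta\in U(1)$,
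\begin{equation}\label{eq:crit}
\beta\in\sigma(a)\iff\lim_n\|(1+\overline\beta a)^n\|^{1/n}=2.
\end{equation}
So tensoring $\N$, $\M$ and $\Phi$ with $B(\ell^2)$ changes none of $\C$, $\|f(\Phi)\|_{cb}$ and $\sigma_{cb}(\Phi)\cap U(1)$. We may therefore assume that $\N$ is infinite, and work with ordinary norms and spectra. Let $\M$ act in standard form on $\mathcal H$, so that every normal state is a vector state.

Choose $x_i\in\M$ with $\|x_i\|=1$ and $\varepsilon_i=\|\Phi(x_i)-\alpha x_i\|\to0$. Suppose $\xi_i$ are any unit vectors with $\|x_i\xi_i\|\to1$. Then for each fixed $k\geq0$, Lemma \ref{lem:defect} applies to $\Phi^k$ and $\alpha^k$ with
\begin{equation}\label{eq:Delta}
\Delta_i^2=1-\|x_i\xi_i\|^2+2k\varepsilon_i\longrightarrow0.
\end{equation}

\emph{Step 1.} Fix $0<\delta<\delta_0$. We find unit vectors $\xi_i$ with $\|x_i\xi_i\|\to1$ such that, for large $i$,
\begin{equation}\label{eq:faithful}
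\langle cx_i\xi_i,x_i\xi_i\rangle\geq\delta\|c\|\qquad\text{for all }c\in\C^+.
\end{equation}
Pick $\delta'\in(\delta,\delta_0)$. By \eqref{eq:mean}, there is $L$ with $L^{-1}\sum_{k<L}\Phi^k(c)\geq\delta'\|c\|\mathbf 1$ for all $c\in\C^+$. Take unit vectors $\eta_i$ with $\|x_i\eta_i\|\to1$, and let $\xi_i$ represent the normal state $L^{-1}\sum_{k<L}\langle\Phi^k(\cdot)\eta_i,\eta_i\rangle$. By \eqref{eq:b} and \eqref{eq:Delta} for the vectors $\eta_i$,
\[
\langle cx_i\xi_i,x_i\xi_i\rangle=\frac1L\sum_{k<L}\langle\Phi^k(c)x_i\eta_i,x_i\eta_i\rangle+o(1)\|c\|,
\]
uniformly in $c\in\C$. This gives \eqref{eq:faithful}, and taking $c=\mathbf 1$ gives $\|x_i\xi_i\|\to1$.

\emph{Step 2.} Since $\M$ is injective, it is semidiscrete. Thus multiplication extends to a representation $\pi_0$ of $\M\otimes_{\min}\M'$ on $\mathcal H$ \cite{Co,EL,BO}. Let $\mathcal D=\N\otimes_{\min}\M'$. Then $\pi_0(\mathcal D)'=\N'\cap\M=\C$.

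Fix a unit vector $\eta\in\mathcal H$. By \eqref{eq:faithful}, the map $cx_i\xi_i\mapsto\sqrt\delta\,c\eta$ is a well-defined contraction on $\C x_i\xi_i$ for large $i$. Extended by zero on the orthogonal complement, it belongs to $\C'=\pi_0(\mathcal D)''$. By Kaplansky's density theorem, there are contractions $d_i\in\mathcal D$ with
\begin{equation}\label{eq:move}
\pi_0(d_i)x_i\xi_i\longrightarrow\sqrt\delta\,\eta.
\end{equation}

\emph{Step 3.} The map $\Psi=\Phi\otimes\id$ on $\M\otimes_{\min}\M'$ is unital, completely positive and $\mathcal D$-bimodular. Let $z\in\M$ be a contraction, and put $t_i=(z\otimes\mathbf 1)d_i(x_i\otimes\mathbf 1)$. Apply \eqref{eq:a} to $\Psi^k$, $\alpha^k$ and $x_i\otimes\mathbf 1$ in the representation $\pi_0$. The constant is again given by \eqref{eq:Delta}, so
\[
\|\pi_0(\Psi^k(t_i))\xi_i-\alpha^k\Phi^k(z)\pi_0(d_i)x_i\xi_i\|\longrightarrow0.
\]
Taking linear combinations over $k$ and using \eqref{eq:move}, we obtain
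\[
\pi_0\big(f(\Psi)(t_i)\big)\xi_i\longrightarrow\sqrt\delta\,f(\alpha\Phi)(z)\eta.
\]
The vectors on the left have norm at most $\|f(\Psi)\|\leq\|f(\Phi)\|_{cb}$. Take the supremum over $z$ and $\eta$, and let $\delta\to\delta_0$. This proves \eqref{eq:gauge}.

Finally, let $\alpha,\beta\in\sigma(\Phi)\cap U(1)$ and $f_n(t)=(1+\overline{\alpha\beta}\,t)^n$. Since $\alpha\beta\in\sigma(\alpha\Phi)$,
\[
2^n\leq\|f_n(\alpha\Phi)\|\leq\delta_0^{-1/2}\|f_n(\Phi)\|.
\]
By \eqref{eq:crit}, $\alpha\beta\in\sigma(\Phi)$. So the peripheral spectrum is a closed group.
\end{proof}

\begin{remark}
Step 2 was suggested by the condition $\sup_{a\in\N,\,\|a\|\leq1}\|xay\|=\|x\|\|y\|$ from the theory of quasi-product actions \cite{BEK}. Injectivity provides a substitute for it after tensoring with $\M'$.
\end{remark}

\section{Counterexamples}\label{sec:examples}

\subsection{Prescribed peripheral spectrum}

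Fix a closed set $S\subseteq U(1)$ that is invariant under complex conjugation and contains $1$. We first realize $S$ by a channel with a spectral gap on $L^2$. We then take a free product, in which the gap prevents products of approximate eigenvectors from creating new peripheral spectrum.

\begin{lemma}\label{lem:base}
There are an injective von Neumann algebra $\Q$ with separable predual, a faithful normal tracial state $\tau$, a $\tau$-preserving channel $\psi$ on $\Q$, and $r\in(0,1)$ with the following properties, where $\Q^\circ=\ker\tau$.
\begin{enumerate}[(i)]
\item $\|\psi(x)\|_2\leq r\|x\|_2$ for all $x\in\Q^\circ$.
\item Every point of $S$ is an approximate eigenvalue of $\psi$ in the operator norm.
\item For $\lambda\in U(1)\setminus S$, the map $\lambda-\psi$ has a completely bounded inverse on $\Q^\circ$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(\alpha_j)$ be a dense sequence in $S$. Let $\Q_0=\prod_jM_2(\mathbb C)$, with a faithful normal tracial state $\tau_0$ and the automorphism $\gamma=\prod_j\operatorname{Ad}\operatorname{diag}(\alpha_j,1)$. Put
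\[
\Q=\ell^\infty(\mathbb N_0,\Q_0),\qquad\tau(x)=\sum_{n\geq0}2^{-n-1}\tau_0(x_n),
\]
and let $\gamma$ act coordinatewise. Define $(Tx)_0=\tau(x)\mathbf 1$ and $(Tx)_n=x_{n-1}$ for $n\geq1$. Then $T$ is a $\tau$-preserving channel commuting with $\gamma$. Set
\[
\psi=\tfrac12(\id+T)\gamma.
\]

(i) On $\Q^\circ$ we have $\|Tx\|_2=2^{-1/2}\|x\|_2$. So we may take $r=(1+2^{-1/2})/2$.

(ii) Let $x_n=\min(n/L,1)\,e_{12}^{(j)}$, where $e_{12}^{(j)}$ is the matrix unit of the $j$-th block. Then $\|x\|=1$ and $\|\psi(x)-\alpha_jx\|\leq1/L$. The approximate point spectrum is closed, so it contains $S$.

(iii) For $\mu\notin S$, the inverse of $\mu-\gamma$ multiplies the four matrix entries by bounded functions of $j$, so it is completely bounded. Thus $\gamma$ has spectrum in $S$ in the Banach algebra of completely bounded maps on $\Q^\circ$. In that algebra $T$ is a contraction commuting with $\gamma$. So the spectrum of $\psi$ there lies in $\{\frac12(1+z)\mu:|z|\leq1,\ \mu\in S\}$, which meets $U(1)$ only in $S$.
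\end{proof}

Let $G$ be the group of finitely supported permutations of $\mathbb N$, and let $\B$ be the tracial von Neumann algebra free product of copies of $(\Q,\tau)$ indexed by $G$. Let $\Sigma_d$ be the span of the reduced words of length $d$, with $\Sigma_0=\mathbb C\mathbf 1$. Let $\Pi_d$ be the projection of $\Sigma=\bigoplus_d\Sigma_d$ onto $\Sigma_d$.

We recall two results of Ricard and Xu \cite[Theorem 2.5 and \S3]{RX}. Let $X_c$, $X_r$ and $X_\infty$ denote $\bigoplus_{g\in G}\Q^\circ$ with the column Hilbert, row Hilbert and $\ell^\infty$-sum operator space structures. For $d\geq1$ and $x\in M_n(\Sigma_d)$, let $\nu(x)$ be the largest of the norms of $x$ in the $2d+1$ Haagerup tensor products
\[
X_c^{\otimes k}\otimes X_r^{\otimes(d-k)}\ \ (0\leq k\leq d),\qquad X_c^{\otimes k}\otimes X_\infty\otimes X_r^{\otimes(d-k-1)}\ \ (0\leq k<d).
\]
Then $\nu(x)\leq\|x\|\leq(2d+1)\nu(x)$, and $\|\Pi_d\|_{cb}\leq4d$.

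The space $X_\infty$ appears at most once in each product. Suppose a map $\chi:\Q^\circ\to\Q^\circ$ has completely bounded norm at most $a$ and $L^2$-norm at most $b\leq a$. It follows that its letterwise action satisfies
\begin{equation}\label{eq:RX}
\|\chi^{\otimes d}\,\Pi_d\|_{cb}\leq4d(2d+1)\,a\,b^{d-1}.
\end{equation}

Let $\Psi$ be the free product of copies of $\psi$, a trace-preserving channel on $\B$ \cite{BD}. It commutes with the free Bernoulli shift of $G$. Put
\[
\M=\B\rtimes G,\qquad\N=L(G),\qquad\Phi(bu_g)=\Psi(b)u_g.
\]
The map $\Phi$ is the restriction of $\Psi\otimes\id$ to $\M\subseteq\B\,\overline\otimes\,B(\ell^2G)$. It is a trace-preserving bimodule quantum channel.

\begin{theorem}\label{thm:counter}
The inclusion $\N\subseteq\M$ is an irreducible subfactor of type II$_1$, $\N$ is hyperfinite, and $\Phi$ is relatively irreducible. Moreover,
\[
\sigma(y_\Phi)\cap U(1)=\{1\},\qquad\sigma(\Phi)\cap U(1)=\sigma_{cb}(\Phi)\cap U(1)=S.
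\]
\end{theorem}

\begin{proof}
The algebra $\N$ is the hyperfinite II$_1$ factor. The representation of $G$ on $L^2(\B)\ominus\mathbb C$ is a multiple of the regular representation. By Fell's absorption principle, so is the conjugation representation on $L^2(\M)\ominus L^2(\N)$. The latter has no nonzero invariant vector, so $\N'\cap\M=\mathbb C\mathbf 1$.

By Lemma \ref{lem:base}(i), $y_\Phi$ has norm at most $r$ on $L^2(\M)\ominus L^2(\N)$. Hence $\sigma(y_\Phi)\cap U(1)=\{1\}$ and $H_1=\N$. By Theorem \ref{thm:expected}, $\Phi$ is relatively irreducible. Since $\Phi$ restricts to $\psi$ on a copy of $\Q$, Lemma \ref{lem:base}(ii) gives $S\subseteq\sigma(\Phi)\subseteq\sigma_{cb}(\Phi)$.

Now let $\lambda\in U(1)\setminus S$. The operator $R=(\lambda-\Psi)^{-1}$ is bounded on $L^2(\B)$. On $\Sigma$ we have
\[
R=\lambda^{-1}\Big(\id+\sum_{d\geq0}R\Psi\Pi_d\Big).
\]
The term $d=0$ is a multiple of the trace. The term $d=1$ is completely bounded, by \eqref{eq:RX} for $\chi=(\lambda-\psi)^{-1}\psi$ and Lemma \ref{lem:base}(iii). For $d\geq2$ we have $R\Psi\Pi_d=\sum_{m\geq1}\lambda^{-m}\Psi^m\Pi_d$. Applying \eqref{eq:RX} to $\chi=\psi^m$, with $a=1$ and $b=r^m$, gives
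\[
\sum_{d\geq2}\|R\Psi\Pi_d\|_{cb}\leq\sum_{d\geq2}4d(2d+1)\frac{r^{d-1}}{1-r^{d-1}}<\infty.
\]
Thus $R$ maps $\Sigma$ into $\B$ completely boundedly. By Kaplansky's density theorem and $L^2$-continuity, $R$ is a completely bounded inverse of $\lambda-\Psi$ on all of $\B$.

Compressing to finite matrices, we see that $\lambda-\Psi\otimes\id$ is bounded below on $\B\,\overline\otimes\,B(\ell^2G\otimes\ell^2)$. Hence $\lambda-\Phi\otimes\id$ is bounded below on $\M\,\overline\otimes\,B(\ell^2)$. Since $|\lambda|=1$, it is invertible there. By \eqref{eq:crit}, $\lambda\notin\sigma_{cb}(\Phi)$.
\end{proof}

\subsection{The remaining hypotheses}

In the following remarks, $\gamma=\operatorname{Ad}\operatorname{diag}(i,1)$ on $M_2(\mathbb C)$, $\tr$ is the normalized trace, and $q_n=2^{-n-1}$.

\begin{remark}[Factoriality and the Schwarz inequality]
Let $\N$ be the diagonal subalgebra of $M_2(\mathbb C)$. Then $\gamma$ is relatively irreducible and $\Gamma=\{1,i,-i\}$. For $\N=\mathbb C\mathbf 1$, the same $\Gamma$ arises from the irreducible positive map that applies $\gamma$ and then replaces both diagonal entries by $\tr(x)$. Examples of this kind are well known.
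\end{remark}

\begin{remark}[The invariant state on $\C$]
Let $\N=\mathbb C\mathbf 1$, $\M=\ell^\infty(\mathbb N_0,M_2(\mathbb C))$ and
\[
\Phi(x)_n=(1-q_n)\,\gamma\Big(\frac{x_n+x_{n+1}}2\Big)+q_n\tr(x_0)\mathbf 1.
\]
If $p\neq0$ is a projection with $\Phi(p)\leq cp$, then $p_0\neq0$, and so $p=\mathbf 1$. Thus $\Phi$ is irreducible. The bounded sequence $x_n=\prod_{k<n}\frac{1+q_k}{1-q_k}\,e_{12}$ shows that $i\in\Gamma$.

Suppose $\Phi(x)=-x$. Each matrix entry $f$ of $x$ satisfies $f_{n+1}=-(1+2\beta)f_n+o(1)$ for some $\beta\in\{1,\pm i\}$. Since $f$ is bounded and $|1+2\beta|>1$, we get $x_n\to0$. If $x\neq0$, then $\|\Phi(x)_n\|<\|x_n\|$ at the last index $n$ where $\|x_n\|$ is maximal, which is absurd. So $-1\notin\Gamma$, and $\Gamma$ is not a group.
\end{remark}

\begin{remark}[The conditional expectation]
Theorem \ref{thm:A}(ii) fails without it, as the Poisson boundaries of \cite{DP} show. Let $\N=L(\mathbb F_2)\subseteq B(\ell^2\mathbb F_2)$, and let $\Phi$ be the average of the conjugations by the right translations by the two generators and their inverses. A projection with $\Phi(p)\leq cp$ commutes with these translations, so $\Phi$ is relatively irreducible. It preserves the trace on $\C$. But it fixes every bounded harmonic function on $\mathbb F_2$, so $\PP\neq\N$.
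\end{remark}

\begin{remark}[The dimension of $\C$]
In Theorem \ref{thm:B}, the condition $\dim\C<\infty$ cannot be weakened to the existence of a normal invariant state. For part (ii), take $\N=\mathbb C\mathbf 1\subseteq\Q$ and the channel $\psi$ of Lemma \ref{lem:base}, with $S=\{1,\pm i\}$.

For part (i), we vary the construction of \cite{Gl}. On $\ell^\infty(\mathbb N_0,M_2(\mathbb C))$ put
\[
\Theta(x)_n=(1-q_n)x_n+3q_n\sum_kq_k^2\tr(x_k)\mathbf 1.
\]
This irreducible channel preserves the trace $\sum_nq_n\tr(x_n)$, is a positive operator on the associated $L^2$-space, and commutes with $\gamma$. So the irreducible channel $\gamma\Theta$ has $L^2$-spectrum inside $[0,1]\cdot\{1,\pm i\}$. Placing $e_{12}$ at site $n$ gives the eigenvalue $i(1-q_n)$. Hence the peripheral $L^2$-spectrum is $\{1,\pm i\}$.
\end{remark}

\end{document}
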